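# Banach semifields of arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leichtnam proved that a commutative perfect Banach semifield of characteristic 1 with an order unit is isomorphic to $(C(K),\max,+)$. We classify Banach semifields without assuming characteristic 1, commutative multiplication, perfectness, an order unit, or a norm of supremum type. Each is a closed lattice-ordered subgroup of a Banach lattice, and its addition is $T\log(e^{x/T}+e^{y/T})$ for a unique positive element $T$, the temperature. The only link assumed between addition and norm is a Lipschitz bound up to a sublinear error, and "sublinear" cannot be replaced by "linear". For norms of supremum type we obtain a Gelfand–Naimark isomorphism. With an order unit we obtain a duality of categories.

## 1. Introduction

We keep the logarithmic notation of [L]. A *semifield* $(G,\oplus,+)$ is a group $(G,+)$, not assumed abelian, with a commutative and associative law $\oplus$ over which $+$ distributes on both sides. Thus $\oplus$ is the addition and $+$ is the multiplication. As in [L], the absorbing element $-\infty$ is omitted. Put
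$$\sigma(x)=0\oplus x,\qquad \tau=0\oplus0 .$$
The semifield has *characteristic 1* if $\tau=0$. It is then the same thing as a lattice-ordered group ($\ell$-group), with $\oplus=\vee$. It is *perfect* if $(G,+)$ is divisible.

The basic examples are $\mathbb R_t=(\mathbb R,\oplus_t,+)$ for $t\ge0$, where
$$a\oplus_tb=t\log(e^{a/t}+e^{b/t})\quad(t>0),\qquad a\oplus_0b=\max(a,b).$$
For $t>0$, $\mathbb R_t$ is isomorphic to the positive reals with their ordinary sum and product.

### 1.1. Known results

The main theorem of [L], Theorem 5, states that a commutative perfect semifield of characteristic 1, complete for the norm defined by an order unit, is $(C(K),\max,+)$ with $K$ its spectrum. In the language of $\ell$-groups this is a form of the theorem of Kakutani, Krein–Krein, Stone and Yosida. The strongest related results I know are the following.

* **Characteristic 1 without perfectness.** Goodearl and Handelman [GH, Theorem 5.5] represented all $\ell$-groups that are complete for an order-unit norm. Abbadini, Marra and Spada strengthened this to a duality [AMS1], and recently gave an equational axiomatisation [AMS2].
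* **Characteristic 1 without a unit.** For vector lattices there is Kakutani's representation of abstract M-spaces [K].
* **Arbitrary characteristic.** Fritz [F] showed that the asymptotic order of a commutative preordered semiring with $1\ge0$ and a power universal element is detected by a compact space of real and tropical characters. This is a separation theorem. For commutative $G$ it gives the embedding in Theorem C below, but not its image. Such spectra are extended to asymptotic completions in [AC].
* **Deformations.** The Connes–Consani Witt construction [C] deforms a *given* perfect semiring of characteristic 1 by means of entropy. Connes showed that entropy is forced among deformations of a prescribed form.
* **Dimension one.** Continuous associative homogeneous laws on a half-line were determined by Bohnenblust, Aczél and Pearson; see [GHW, §3].

### 1.2. Results

A *norm* on $G$ is a map $\|\cdot\|:G\to[0,\infty)$, vanishing only at $0$, such that $\|x+y\|\le\|x\|+\|y\|$ and $\|nx\|=|n|\,\|x\|$ for $n\in\mathbb Z$. Our hypothesis is:

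**(L)** There are $L\ge1$ and a nondecreasing $\rho:[0,\infty)\to[0,\infty)$, with $\rho(s)=o(s)$ as $s\to\infty$, such that
$$\|\sigma(x)-\sigma(y)\|\le L\|x-y\|+\rho(\|x\|+\|y\|)\qquad(x,y\in G).$$

Continuity of $\oplus$ is not assumed. A *Banach semifield* is a semifield that is complete for a norm satisfying (L). The $F$-norms of [L], including the order-unit norm, satisfy (L) with $L=1$ and $\rho=0$.

Let $S(p)=-p\log p-(1-p)\log(1-p)$. For a Banach lattice $V$ and $T\in V_+$, define, following [C],
$$x\oplus_Ty=\sup_{0\le p\le1}\bigl(px+(1-p)y+S(p)T\bigr).\tag{1}$$
The supremum exists (§2). In $C(K)$ it is the function $k\mapsto x(k)\oplus_{T(k)}y(k)$.

**Theorem A (classification).** *Let $G$ be a semifield with a norm satisfying (L). Then $(G,+)$ is abelian and torsion-free. Let $V\supseteq G$ be the real Banach space obtained by completing $G\otimes\mathbb Q$.*

1. *There is a unique pair, consisting of a vector lattice order on $V$ for which the norm is equivalent to a lattice norm and an element $T\in V_+$, such that $x\oplus y=x\oplus_Ty$ for all $x,y\in G$. It satisfies*
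$$T=\frac{\tau}{\log2},\qquad x\vee y=\lim_{n\to\infty}\frac1n(nx\oplus ny)\quad(x,y\in G).\tag{2}$$
2. *The closure of $G$ in $V$ is a sublattice containing $\mathbb RT$. In particular, a Banach semifield is a closed $\ell$-subgroup of $V$ containing $\mathbb RT$.*
3. *Conversely, let $T\ge0$ in any Banach lattice, and let $H$ be a closed $\ell$-subgroup containing $\mathbb RT$. Then $(H,\oplus_T,+)$ is a Banach semifield, and formulas (2) recover $T$ and the order of $H$.*
4. *An additive map $f:G\to G'$ between Banach semifields, not assumed continuous, preserves $\oplus$ if and only if it preserves $\vee$ and $f(T)=T'$.*

So every Banach semifield is an entropy deformation of a unique one of characteristic 1. This is a converse to the Witt construction.

A *character* of $G$ is a homomorphism $\phi:G\to\mathbb R_t$ for some $t\ge0$. The zero map is allowed. Write $\Theta_x(\phi)=\phi(x)$. Sets of characters carry the topology of pointwise convergence.

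**Theorem B (Gelfand–Naimark without a unit).** *Let $G$ be a semifield that is complete for a norm such that, for some constant $c\ge0$,*
$$\|(x\oplus y)-(x'\oplus y')\|\le\max(\|x-x'\|,\|y-y'\|)+c.\tag{F}$$
*The set $\Omega$ of characters satisfying $|\phi(x)|\le\|x\|$ for all $x$ is compact. The map $\Theta$ is an isometric isomorphism of $G$ onto the semifield*
$$\bigl\{g\in C(\Omega):\ g(s\phi)=sg(\phi)\ \text{ and }\ g(\phi)\in\overline{\phi(G)}\ \text{ for all }\phi\in\Omega,\ s\in[0,1]\bigr\},$$
*with laws $\oplus_{\Theta_T}$ and $+$.*

For $c=0$, (F) is the inequality that defines $F$-norms in [L].

The third theorem starts from algebraic data, as in [L]. Write $x\preceq y$ if $y=x$ or $y=x\oplus w$ for some $w$. A *unit* is an element $E\succeq0$ such that each $x$ satisfies $-pE\preceq x\preceq pE$ for some integer $p\ge0$. Put
$$r(x)=\inf\{p/q:\ p\ge0,\ q\ge1\text{ integers},\ -pE\preceq qx\preceq pE\}.$$
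Call $(G,E)$ a *unital Banach semifield* if $r(x-y)$ is a complete metric. For abelian $G$ the triangle inequality is automatic. For commutative perfect $G$ of characteristic 1, this is exactly Leichtnam's definition.

Let $K$ be compact Hausdorff and let $\zeta:K\to\{0,1,2,\dots\}$. Put
$$C_a(K,\zeta)=\{g\in C(K):\ \zeta(k)g(k)\in\mathbb Z\text{ for all }k\}.$$
The pair $(K,\zeta)$ is a *normal a-space* if it is isomorphic to a compact subset of some $\mathbb R^I$, with $\zeta(k)$ the least common denominator of the coordinates of $k$, and $\zeta(k)=0$ if there is none. An intrinsic characterisation is given in [AMS1]. An *a-map* $u:(K',\zeta')\to(K,\zeta)$ is a continuous map such that $\zeta(u(k))$ divides $\zeta'(k)$ for all $k$.

**Theorem C (Gelfand–Naimark with a unit, and duality).**

1. *A unital Banach semifield $(G,E)$ satisfies (F) for the norm $r$. Let $K$ be the compact space of characters with $\phi(E)=1$. Put $\zeta(\phi)=n$ if $\phi(G)=\frac1n\mathbb Z$, and $\zeta(\phi)=0$ if $\phi(G)$ is dense. Then*
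$$\Theta:(G,\oplus,+)\longrightarrow\bigl(C_a(K,\zeta),\oplus_{\Theta_T},+\bigr)$$
*is an isometric isomorphism. If $G$ is perfect, its image is $C(K)$.*
2. *The category of unital Banach semifields and unit-preserving homomorphisms is dual to the category of triples $(K,\zeta,T)$, where $(K,\zeta)$ is a normal a-space, $T:K\to[0,\infty)$ is continuous, and $\zeta T=0$. The morphisms of triples are the a-maps that preserve $T$.*

### 1.3. What is new

Leichtnam's theorem is the case $T=0$, $\zeta=0$ of Theorem C(1). The theorems of [GH] and [AMS1] are the case $T=0$ of Theorem C. I claim nothing new in that case, and the proof of C(2) uses [AMS1].

To my knowledge, Theorem A and the descriptions of the image and of the dual category in arbitrary characteristic are new. Once $\tau\neq0$, the axioms supply no lattice operation and no formula for $\oplus$. The main work is to derive both.

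## 2. Tools and the model semifields

We use the following published results.

* **(P)** A group with a norm in the above sense is abelian [P].
* **(K1)** If $V$ is a Banach lattice and $e\ge0$, the ideal $V_e=\{x:|x|\le ne\text{ for some }n\}$ is isomorphic as a vector lattice to some $C(X)$, with $X$ compact Hausdorff [K; MN, §2.1].
* **(K2)** A Banach lattice with $\|x\vee y\|=\max(\|x\|,\|y\|)$ for all $x,y\ge0$ is isometrically a closed vector sublattice of some $C(X)$ [K].
* **(S)** Let $X$ be compact Hausdorff and $A$ a sublattice of $C(X)$. If $g\in C(X)$ can be approximated by elements of $A$ at each pair of points, then $g\in\overline A$ [S].
* **(AMS)** The functor $C_a$ is a duality between normal a-spaces and unital Archimedean $\ell$-groups complete for the order-unit norm. Its inverse sends an $\ell$-group to its space of unital $\ell$-homomorphisms into $\mathbb R$, with $\zeta$ as in Theorem C [AMS1].

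Let $V$ be a Banach lattice and $T\ge0$. For real $a,b$ and $t\ge0$, elementary calculus gives
$$a\oplus_tb=\max_{0\le p\le 1}\bigl(pa+(1-p)b+S(p)t\bigr),\qquad 0\le (a\oplus_tb)-\max(a,b)\le t\log2 .$$
In particular $a\oplus_tb$ is continuous in $(a,b,t)$.

Given $x,y\in V$, choose an ideal $V_e\cong C(X)$ containing $x,y,T$. The function $k\mapsto x(k)\oplus_{T(k)}y(k)$ is continuous, so it is the supremum (1) in $V_e$. Since $V_e$ is an ideal, it is also the supremum in $V$. Any finite subset of $V$ lies in some $V_e$. Hence *identities and inequalities involving $\oplus_T$ and the vector lattice operations can be checked on real numbers.* In particular $(V,\oplus_T,+)$ is a semifield, and $0\oplus_T0=(\log 2)T$.

For $n\ge1$ put
$$\mu_n(x,y)=\frac1n\bigvee_{k=0}^n\Bigl(\log\tbinom nk\,T+kx+(n-k)y\Bigr),$$
$$\lambda_n(x,y)=\bigl((n+1)x\oplus_T(n+1)y\bigr)-(nx\oplus_Tny).$$
In multiplicative notation $\lambda_n$ is the classical Lehmer mean $(x^{n+1}+y^{n+1})/(x^n+y^n)$. It involves no roots, which is why perfectness will not be needed.

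**Lemma 1.** *For all $x,y,x',y'\in V$:*

(a) $|(x\oplus_Ty)-(x'\oplus_Ty')|\le|x-x'|\vee|y-y'|$;

(b) $0\le\frac1n(nx\oplus_Tny)-(x\vee y)\le\frac{\log2}nT$;

(c) $0\le (x\oplus_Ty)-\mu_n(x,y)\le\frac{\log(n+1)}nT$;

(d) $0\le (x\vee y)-\lambda_n(x,y)\le\frac1nT$.

*Proof.* We may take the variables real and $T=t$. Part (a) holds because $\oplus_t$ is monotone and commutes with translations. For $t=0$ the differences in (b)–(d) vanish, so let $t>0$.

Part (b) follows from the bound $t\log 2$ above. Part (c) says that the binomial expansion of $(e^{x/t}+e^{y/t})^n$ lies between its largest term and $n+1$ times that term.

For (d), put $s=e^{-|x-y|/t}\in(0,1]$. The difference equals $t\log\frac{1+s^n}{1+s^{n+1}}$. Since
$$0\le ns^n(1-s)\le(1+s+\dots+s^{n-1})(1-s)\le1,$$
the fraction lies between $1$ and $1+1/n$. ∎

**Lemma 2.** *Let $H$ be a closed $\ell$-subgroup of $V$ containing $\mathbb RT$.*

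(a) *For each $\varepsilon>0$ there is an expression $P_\varepsilon(x,y,T)$, independent of $V$ and built from $x$, $y$ and real multiples of $T$ using $+,-,\vee$, such that*
$$0\le (x\oplus_Ty)-P_\varepsilon(x,y,T)\le\varepsilon T .$$
*Consequently $H$ is closed under $\oplus_T$.*

(b) *If $x\in H$, $x\ge0$ and $\delta>0$, then $x+\delta T=0\oplus_Tw$ for some $w\in H$.*

*Proof.* Let $h:[0,\infty)\to[0,\infty)$ tend to $0$ at infinity and be $M$-Lipschitz, with $M$ a positive integer. Put $\tilde h(a,t)=t\,h(a/t)$ for $t>0$, and $\tilde h(a,0)=0$. This function is continuous on $[0,\infty)^2$.

Let $s_j=j\varepsilon/M$, and choose $N$ such that $h\le\varepsilon$ on $[s_N,\infty)$. Define
$$Q_\varepsilon(a,t)=0\vee\bigvee_{j=0}^N\bigl(h(s_j)t-M|a-s_jt|\bigr).$$
We claim that
$$0\le\tilde h(a,t)-Q_\varepsilon(a,t)\le\varepsilon t\qquad(a,t\ge0).\tag{3}$$
For $t=0$ both functions vanish. By homogeneity it remains to treat $t=1$. The lower bound holds because $h$ is nonnegative and $M$-Lipschitz. The upper bound is clear for $a\ge s_N$. For $a\le s_N$, use an index $j$ with $|a-s_j|\le\varepsilon/(2M)$.

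(a) Take $h(s)=\log(1+e^{-s})$. Then $a\oplus_tb=\max(a,b)+\tilde h(|a-b|,t)$. So $P_\varepsilon=(x\vee y)+Q_\varepsilon(|x-y|,T)$ works.

(b) Take $h(s)=-\log(1-e^{-s-\delta})$, and form $\tilde h(x,T)$ pointwise in an ideal $V_e$ containing $x$ and $T$. By (3) it is a norm limit of elements $Q_\varepsilon(x,T)\in H$, so it lies in $H$. Put $w=x+\delta T-\tilde h(x,T)$. At points where $T>0$ we have $e^{w/T}=e^{x/T+\delta}-1$. At points where $T=0$ we have $w=x\ge0$. In both cases $0\oplus_Tw=x+\delta T$. ∎

## 3. Proof of Theorem A

By (P), $(G,+)$ is abelian. It is torsion-free because $\|nx\|=|n|\,\|x\|$. The norm therefore extends to $G\otimes\mathbb Q$, whose completion $V$ is a real Banach space.

### Step 1. An approximate Frobenius identity

This step applies to every commutative semifield. The relation $\preceq$ is a preorder compatible with $+$ and $\oplus$. Let $\nu(m)=0\oplus\dots\oplus0$, with $m$ terms. By distributivity, the $\oplus$-sum of $m$ copies of $x$ is $x+\nu(m)$. Also
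$$\nu(mn)=\nu(m)+\nu(n),\qquad\nu(2^p)=p\tau,\qquad\nu(m)\preceq\nu(n)\ \text{ for }m\le n.$$
The binomial formula reads
$$n(x\oplus y)=\bigoplus_{k=0}^n\Bigl(\nu\bigl(\tbinom nk\bigr)+kx+(n-k)y\Bigr).\tag{4}$$

The next lemma adapts the cancellation argument that proves additivity of Frobenius in characteristic 1 (see [C], following Golan).

**Lemma 3.** *For $n\ge1$,*
$$nx\oplus ny\ \preceq\ n(x\oplus y)\ \preceq\ (nx\oplus ny)+n\tau .$$

*Proof.* The first inequality follows from (4). For the second, put $z=\bigoplus_{i=0}^n(ix+(n-i)y)$ and $m_j=jx+(2n-j)y$. For $0\le k\le n$,
$$kx+(n-k)y+z=\bigoplus_{j=k}^{k+n}m_j\ \preceq\ \bigoplus_{j=n}^{2n}m_j\ \oplus\ \bigoplus_{j=0}^{n}m_j=(nx\oplus ny)+z .$$
Cancelling $z$ gives $kx+(n-k)y\preceq nx\oplus ny$. Now $n(x\oplus y)$ is a $\oplus$-sum of $2^n$ such monomials, and $\nu(2^n)=n\tau$. ∎

### Step 2. The preorder controls the norm

**Lemma 4.** (a) *If $0\preceq x$, then $\|\sigma(2^kx)-2^kx\|=o(2^k)$ as $k\to\infty$.*

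(b) *If $0\preceq x\preceq y$, then $\|x\|\le L\|y\|$.*

*Proof.* (a) This is clear for $x=0$. Otherwise $x=\sigma(w_0)$ for some $w_0$. If $z=\sigma(v)$, then
$$2z=z\oplus(v+z)=0\oplus v\oplus(v+z)=\sigma(v+\sigma(z)).$$
Hence $2^kx=\sigma(w_k)$, where $w_{k+1}=w_k+\sigma(2^kx)$. By (L) there is a constant $C$ with $\|\sigma(z)\|\le C(1+\|z\|)$ for all $z$. So $\|w_k\|=O(2^k)$.

We also have $\sigma(2^kx)=\tau\oplus w_k=\tau+\sigma(w_k-\tau)$. Therefore
$$\|\sigma(2^kx)-2^kx\|\le\|\tau\|+\|\sigma(w_k-\tau)-\sigma(w_k)\|\le(1+L)\|\tau\|+\rho(2\|w_k\|+\|\tau\|)=o(2^k).$$

(b) Let $n=2^k\to\infty$. By (a), $\sigma(nx)=nx+o(n)$. The identity $\sigma(-z)=\sigma(z)-z$, together with (a) applied to $y-x$, gives $\sigma(nx-ny)=o(n)$. By (L),
$$n\|x\|\le\|\sigma(nx)-\sigma(nx-ny)\|+o(n)\le Ln\|y\|+o(n).\qquad∎$$

### Step 3. Construction of the lattice

We carry out Maslov dequantization by means of Hyers' doubling argument [H]. On $2^{-k}G\subseteq V$ define
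$$x\boxplus_ky=2^{-k}(2^kx\oplus2^ky).$$
This law is commutative and associative, and it commutes with translations of $2^{-k}G$.

For $a,b\in G$, Lemma 3 gives $0\preceq2(a\oplus b)-(2a\oplus2b)\preceq2\tau$. By Lemma 4(b), the middle element has norm at most $2L\|\tau\|$. Thus
$$\|(x\boxplus_ky)-(x\boxplus_{k+1}y)\|\le2^{-k}L\|\tau\|\qquad(x,y\in2^{-k}G).$$
So $x\vee y:=\lim_k x\boxplus_ky$ exists in $V$ for $x,y$ in the dense subgroup $D=\bigcup_k2^{-k}G$, and
$$\|(x\vee y)-(x\boxplus_ky)\|\le2^{1-k}L\|\tau\|\qquad(x,y\in2^{-k}G).\tag{5}$$
Since $a\oplus b=b+\sigma(a-b)$, condition (L) gives in the limit
$$\|(x\vee y)-(x'\vee y)\|\le L\|x-x'\|.\tag{6}$$

The law $\vee$ is commutative. So it is Lipschitz in both variables and extends continuously to $V\times V$. The extension commutes with translations and satisfies $2(x\vee y)=2x\vee2y$. It is idempotent, because $x\boxplus_kx=x+2^{-k}\tau$.

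It is also associative. For $x,y,z\in D$, estimates (5) and (6) show that $(x\boxplus_ky)\boxplus_kz\to(x\vee y)\vee z$. The same holds for the other bracketing, and $D$ is dense.

Define $x\le y$ by $x\vee y=y$. Then $V$ is an $\ell$-group, with $x\wedge y=-((-x)\vee(-y))$, and (6) also holds for $\wedge$. The positive cone is closed and stable under addition and halving. It is therefore stable under all nonnegative scalars, and $V$ is a vector lattice.

If $|x|\le|y|$, then
$$x=(x\wedge|y|)\vee(-|y|),\qquad0=(x\wedge0)\vee0.\tag{7}$$
By (6), $\|x\|\le(L^2+L)\,\||y|\|\le2L(L^2+L)\|y\|$. Hence $\|y\|'=\sup\{\|x\|:|x|\le|y|\}$ is equivalent to the given norm. It is a lattice norm; the triangle inequality follows from the Riesz decomposition property. So §2 applies to $V$.

### Step 4. Identification of the addition

By Lemma 4(a), $0\preceq x$ implies $0\vee x=x$. Hence
$$x\preceq y\ \Longrightarrow\ x\le y.\tag{8}$$
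In particular $T:=\tau/\log2\ge0$, and $x\vee y\le x\oplus y$.

Lemma 3 with $n=2^k$ gives $x\oplus y\le (x\boxplus_ky)+\tau$. In the limit, $x\oplus y\le (x\vee y)+\tau$. Repeatedly splitting a sum into two halves, we obtain
$$\bigvee_{i=1}^ma_i\ \le\ \bigoplus_{i=1}^ma_i\ \le\ \Bigl(\bigvee_{i=1}^ma_i\Bigr)+\lceil\log_2m\rceil\,\tau\qquad(a_i\in G).\tag{9}$$

For $m,q\ge1$, let $p=\lfloor q\log_2m\rfloor$, so that $2^p\le m^q\le2^{p+1}$. Step 1 and (8) give $p\tau\le q\nu(m)\le(p+1)\tau$. Divide by $q$ and let $q\to\infty$:
$$\nu(m)=(\log m)\,T.\tag{10}$$
Substituting (9) and (10) in (4) yields
$$\mu_n(x,y)\ \le\ x\oplus y\ \le\ \mu_n(x,y)+\frac{\lceil\log_2(n+1)\rceil}{n}\,\tau .$$
By Lemma 1(c),
$$x\oplus y=\lim_n\mu_n(x,y)=x\oplus_Ty .$$

This proves existence in part 1. For any pair as in part 1, Lemma 1(b) and the identity $0\oplus_T0=(\log2)T$ imply formulas (2). These determine $T$ and the values of $\vee$ on $G\times G$. By homogeneity and continuity they determine $\vee$ on $V\times V$. This proves uniqueness.

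### Step 5. Parts 2 and 3

For $x,y\in G$ the elements $\lambda_n(x,y)$ lie in $G$, and they converge to $x\vee y$ by Lemma 1(d). By continuity of $\vee$, the group $\overline G$ is a sublattice. By (10), $G$ contains $sT$ for all $s$ in the dense subgroup $\log\mathbb Q_{>0}$ of $\mathbb R$. So $\mathbb RT\subseteq\overline G$. This proves part 2.

In part 3, $H$ is closed under $\oplus_T$ by Lemma 2(a). It satisfies (L) by Lemma 1(a). Formulas (2) hold by Lemma 1(b) and the identity $0\oplus_T0=(\log2)T$.

### Step 6. Part 4

First note that if $f$ is monotone and $f(sT)=sT'$ for a dense set of real $s$, then this holds for all real $s$, by squeezing.

Suppose $f$ preserves $\vee$ and $f(T)=T'$. Then $f$ is monotone and $f(sT)=sT'$ for rational $s$, hence for real $s$. Applying $f$ to Lemma 2(a) gives
$$0\le f(x\oplus y)-P_\varepsilon(f(x),f(y),T')\le\varepsilon T' .$$
Letting $\varepsilon\to0$ gives $f(x\oplus y)=f(x)\oplus f(y)$.

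Conversely, suppose $f$ preserves $\oplus$. Then it preserves $\preceq$. By (10), $f(sT)=sT'$ for $s\in\log\mathbb Q_{>0}$.

Let $x\ge0$, and let $\delta>0$ lie in $\log\mathbb Q_{>0}$. Lemma 2(b) gives $0\preceq x+\delta T$. Hence $0\le f(x)+\delta T'$ by (8). Letting $\delta\to0$ gives $f(x)\ge0$. So $f$ is monotone, and $f(sT)=sT'$ for all real $s$.

Applying $f$ to Lemma 1(d) now gives
$$0\le f(x\vee y)-\lambda_n(f(x),f(y))\le T'/n .$$
Hence $f(x\vee y)=f(x)\vee f(y)$. Theorem A is proved. ∎

## 4. Proof of Theorem B

Condition (F) implies (L) with $L=1$ and $\rho=c$, so Theorem A applies. In the limit (2) the constant $c$ disappears:
$$\|(x\vee y)-(x'\vee y')\|\le\max(\|x-x'\|,\|y-y'\|).$$
This holds on $G$, and then on $V$ by homogeneity and density. The same inequality holds for $\wedge$. By (7), $|x|\le|y|$ implies $\|x\|\le\||y|\|\le\|y\|$. Also $\|x\vee y\|\le\max(\|x\|,\|y\|)$. So $V$, with its original norm, satisfies the hypothesis of (K2).

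Apply Theorem A(4) with $G'=\mathbb R_t$. It shows that the characters of $G$ are exactly its $\ell$-homomorphisms into $\mathbb R$, and that $t=\phi(T)$. Hence $\Omega$ is closed in $\prod_{x\in G}[-\|x\|,\|x\|]$, so it is compact. It is also stable under multiplication by $[0,1]$.

The map $\Theta$ preserves $+$ and $\vee$, and carries $\oplus$ to $\oplus_{\Theta_T}$. The point evaluations supplied by (K2) restrict to elements of $\Omega$, so $\Theta$ is isometric. Thus $\Theta(G)$ is a closed sublattice of $C(\Omega)$, and it is contained in the stated set.

Let $g$ belong to that set, and let $\phi,\psi\in\Omega$. By (S), it suffices to show that $(g(\phi),g(\psi))$ lies in the closure of the $\ell$-subgroup
$$B=\{(\phi(x),\psi(x)):x\in G\}\subseteq\mathbb R^2 .$$

*Suppose $\phi$ and $\psi$ are linearly dependent over $\mathbb R$.* Both are monotone, so after exchanging them if necessary, $\psi=s\phi$ with $s\in[0,1]$. Then $g(\psi)=sg(\phi)$. The claim follows from $g(\phi)\in\overline{\phi(G)}$.

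*Suppose they are linearly independent.* Then $B$ spans $\mathbb R^2$, so $\mathbb QB$ is dense. Hence $B$ contains a point $(a,-b)$ with $a,b>0$, and therefore its positive part $(a,0)$. If $(u,v)\in B$ and $u,v\ge0$, then $(u,0)=(u,v)\wedge n(a,0)\in B$ for large $n$. So $(0,v)\in B$ as well. Positive elements generate $B$, so $B=\phi(G)\times\psi(G)$. The claim follows. ∎

## 5. Proof of Theorem C

**Part 1.** The preorder $\preceq$ is invariant under left and right translations, so $a\preceq b$ implies $na\preceq nb$ for $n\ge 1$. Hence $r(nx)\le nr(x)$. The reverse inequality is immediate from the definition of $r$. The other norm axioms hold because $r(x-y)$ is a metric. By (P), $G$ is abelian.

To prove (F), take rational numbers $a>\max(r(x-x'),r(y-y'))$ and $b>r(\tau)$. Choose a sufficiently divisible $q\ge1$, so that $qa$ and $qb$ are integers and
$$\pm q(x-x')\preceq qaE,\qquad\pm q(y-y')\preceq qaE,\qquad q\tau\preceq qbE .$$
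Using Lemma 3 twice,
$$q(x\oplus y)\preceq(qx\oplus qy)+q\tau\preceq(qx'\oplus qy')+q(a+b)E\preceq q(x'\oplus y')+q(a+b)E .$$
The same holds with primed and unprimed letters exchanged. So (F) holds with $c=r(\tau)$, and Theorem B applies.

Characters are monotone for $\preceq$, so $|\phi(x)|\le\phi(E)r(x)$. Also $r(E)\le1$. Therefore $\Omega$ consists of the characters with $\phi(E)\le1$. The set $K$ is closed in $\Omega$, and $\Omega=\{0\}\cup(0,1]K$.

Every $g\in C(K)$ extends to a continuous homogeneous function on $\Omega$, by $\phi\mapsto\phi(E)\,g(\phi/\phi(E))$ and $0\mapsto0$. So restriction to $K$ identifies the continuous homogeneous functions on $\Omega$ isometrically with $C(K)$. For $\phi\in K$, the condition $g(\phi)\in\overline{\phi(G)}$ says that $\zeta(\phi)g(\phi)\in\mathbb Z$. Theorem B now gives the isomorphism. If $G$ is perfect, each $\phi(G)$ contains $\mathbb Q$, so $\zeta=0$.

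**Part 2.** By part 1, $(G,\vee,+,E)$ is a closed $\ell$-subgroup of $C(K)$ containing $1$. By §4, $K$ is its space of unital $\ell$-homomorphisms into $\mathbb R$. So $(K,\zeta)$ is a normal a-space by (AMS). Since $\mathbb RT\subseteq G$, the inequality $\phi(T)>0$ forces $\phi(G)=\mathbb R$. Thus $\zeta\,\Theta_T=0$, and every unital Banach semifield comes from a triple.

Conversely, let $(K,\zeta,T)$ be a triple. Then $H=C_a(K,\zeta)$ is a closed $\ell$-subgroup of $C(K)$ containing $\mathbb RT$. By Theorem A(3), it is a semifield under $\oplus_T$.

In $H$, the relation $g\preceq g'$ implies $g\le g'$ pointwise. If $g<g'$ at every point, then $g'-g-\delta T\ge0$ for some $\delta>0$, so $g\preceq g'$ by Lemma 2(b). It follows that $1$ is a unit and that $r$ is the supremum norm. So $(H,1)$ is a unital Banach semifield.

By Theorem A(4), the unital semifield homomorphisms $C_a(K,\zeta)\to C_a(K',\zeta')$ are the unital $\ell$-homomorphisms sending $T$ to $T'$. By (AMS), the unital $\ell$-homomorphisms are the maps $g\mapsto g\circ u$, for a unique a-map $u:K'\to K$. The remaining condition is $T\circ u=T'$. The contravariant functor from triples to unital Banach semifields is therefore fully faithful and essentially surjective. ∎

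## 6. Consequences and sharpness

**Positive temperature.** If $E=\tau$ in Theorem C, then $\Theta_T=1/\log 2$ and $\zeta=0$. The map $x\mapsto2^{\Theta_x}$ identifies $G$ with the strictly positive continuous functions on $K$, under ordinary sum and product. So Theorem C contains both the tropical Gelfand–Naimark theorem and a subtraction-free form of the classical real one.

**A mixed example.** Consider the continuous functions $F:(0,\infty)\to(0,\infty)$ such that $\log F(s)/\log s$ has integer limits at $0$ and at $\infty$. Give them ordinary sum and product, and take $E(s)=2+s+1/s$. The map $F\mapsto\log F/\log E$ identifies this semifield with $C_a([0,\infty],\zeta)$ at temperature $T=1/\log E$. Here $\zeta=1$ at the two endpoints and $\zeta=0$ elsewhere. This unital Banach semifield is neither perfect nor of characteristic 1, and its connected spectrum has both real and tropical points.

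Theorem A also solves a functional equation in every dimension.

**Corollary D.** *Let $\oplus$ be a uniformly continuous, commutative and associative law on a real Banach space $V$, satisfying $(x+z)\oplus(y+z)=(x\oplus y)+z$. Then, for an equivalent norm, $V$ is a Banach lattice and $\oplus=\oplus_T$ for some $T\ge0$. On $\mathbb R^n$ there are exactly $n+1$ such laws up to linear isomorphism, namely those of $\mathbb R_1^{\,j}\times\mathbb R_0^{\,n-j}$ for $0\le j\le n$.*

*Proof.* Subdividing the segment from $x$ to $y$, uniform continuity gives $\|\sigma(x)-\sigma(y)\|\le L\|x-y\|+1$ for some $L$. So Theorem A applies. By (K1), an $n$-dimensional Banach lattice is isomorphic to $\mathbb R^n$ with the coordinatewise order. Rescale the coordinates so that $T\in\{0,1\}^n$. The number $j$ is the dimension of the ideal generated by $T$, which is an invariant by Theorem A(4). ∎

**The error term in (L) is sharp.** Consider the dual numbers $e^s(1+v\epsilon)$, where $\epsilon^2=0$ and $(s,v)\in\mathbb R^2$, with ordinary sum and product. They form a commutative perfect semifield with group $\mathbb R^2$, and
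$$\sigma(s,v)=\Bigl(\log(1+e^s),\ \frac{e^s}{1+e^s}\,v\Bigr).$$
For the complete norm $|s|+|v|$ we have $\|\sigma(x)\|\le\|x\|+\log2$. So the inequality in (L) holds with $\rho(u)=u+2\log2$. However, $\|\sigma(1,v)-\sigma(0,v)\|\to\infty$ as $v\to\infty$. By Lemma 1(a), this law is not of the form $\oplus_T$. Thus $o(s)$ cannot be replaced by $O(s)$ in (L). Nor can uniform continuity be replaced by real analyticity in Corollary D.

**The $F$-normed case of [L].** For semifields complete for an $F$-norm, the proposition following [L, Theorem 5] asserts only that $\Theta$ has dense range. By §4, an $F$-norm is a lattice norm. Under the hypotheses of that proposition we therefore have $r(x)\le\|x\|\le\|E\|\,r(x)$, and $\Theta$ is onto.

This does not conflict with [L, Example 3], because the Lipschitz norm used there is not an $F$-norm. For $x(t)=t(t-\frac12)$ and $x'(t)=x(t)+\varepsilon t$, with $0<\varepsilon<\frac12$, one has $\|x-x'\|=\varepsilon$ but $\|(0\vee x)-(0\vee x')\|\ge\frac12$.

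## References

[AC] *Asymptotic completions of preordered semirings*, arXiv:2609.31021.

[AMS1] M. Abbadini, V. Marra, L. Spada, *Stone–Gelfand duality for metrically complete lattice-ordered groups*, arXiv:2210.15341.

[AMS2] M. Abbadini, V. Marra, L. Spada, *An equational axiomatisation of metrically complete lattice-ordered groups*, arXiv:2611.41311.

[C] A. Connes, *The Witt construction in characteristic one and quantization*, arXiv:1009.1769.

[F] T. Fritz, *Abstract Vergleichsstellensätze for preordered semifields and semirings I*, arXiv:2003.13835.

[GH] K. R. Goodearl, D. E. Handelman, *Metric completions of partially ordered abelian groups*, Indiana Univ. Math. J. 29 (1980).

[GHW] R. J. Gardner, D. Hug, W. Weil, *Operations between sets in geometry*, arXiv:1205.4327.

[H] D. H. Hyers, *On the stability of the linear functional equation*, Proc. Nat. Acad. Sci. USA 27 (1941).

[K] S. Kakutani, *Concrete representation of abstract (M)-spaces*, Ann. of Math. 42 (1941).

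[L] E. Leichtnam, *A classification of the commutative Banach perfect semi-fields of characteristic 1: Applications*, arXiv:1606.00328.

[MN] P. Meyer-Nieberg, *Banach Lattices*, Springer, 1991.

[P] D. H. J. Polymath, *Homogeneous length functions on groups*, Algebra & Number Theory 12 (2018).

[S] M. H. Stone, *The generalized Weierstrass approximation theorem*, Math. Mag. 21 (1948).
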